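\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\sA}{\mathscr A}
\newcommand{\sP}{\mathscr P}
\newcommand{\FB}{\mathsf B}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{ul}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Vlasov--Uehling--Uhlenbeck equation with Coulomb nuclei]{On the Vlasov--Uehling--Uhlenbeck equation with Coulomb nuclei: soliton resolution and the sharp ionization bound}
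\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the large-time behavior of the electrons of an atom or a molecule in the Vlasov--Uehling--Uhlenbeck model, for all data of finite mass and energy and without symmetry. There are two results.
(i) Every eternal solution at zero temperature is a stationary \emph{bound state}. It consists of finitely many Thomas--Fermi clouds, each at rest or in rigid rotation about its nuclei.
(ii) Global weak solutions exist, and each of them approaches the set of bound states as $t\to\infty$, up to a remainder that disperses. In particular, nuclei of total charge $Z$ eventually keep at most $Z$ electrons. This bound is sharp and involves no average in time. For this collisional model, these are the global attractor and ionization statements which Lenzmann and Lewin conjectured for the Hartree equation.
\end{abstract}

\maketitle
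\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In 1927, Thomas and Fermi described the electrons of an atom as a gas which, at each point of space, fills a ball of velocities. In 1933, Uehling and Uhlenbeck \cite{UU}, following Nordheim, wrote down the kinetic equation of a gas that obeys the exclusion principle. With the Coulomb forces included, it reads
\begin{equation}\label{VUU}
\left\{\begin{aligned}
&\pa_tf+v\cdot\na_xf-\na_x\phi_f\cdot\na_vf=Q(f),\\
&\phi_f=-\sum_{k=1}^K\frac{Z_k}{|x-\xi_k|}+U,\qquad U=\frac1{|x|}*\rho,\qquad \rho=\int_{\R^3}f\,dv .
\end{aligned}\right.
\end{equation}
The terms have the following meaning.

\noindent$\bullet$ $f(t,x,v)\in[0,1]$ is the occupation number of the electrons at position $x\in\R^3$ and velocity $v\in\R^3$. The total mass $\int f\,dxdv$ is the number of electrons.

\noindent$\bullet$ The nuclei are fixed at distinct points $\xi_1,\dots,\xi_K$ and have charges $Z_k>0$. We put $Z:=\sum_kZ_k$ and $\cX:=\R^3\setminus\{\xi_1,\dots,\xi_K\}$.

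\noindent$\bullet$ $Q$ is the Boltzmann operator with Pauli blocking. The system is called the Vlasov--Uehling--Uhlenbeck (VUU) equation. Equations of this form are a standard semiclassical model for excited electrons in clusters, see \cite{Fe}.

\subsection{The dynamical ionization problem}
An excited atom is expected to shed its surplus electrons and to settle into a bound state. Lenzmann and Lewin \cite{LL} made this expectation precise for the time-dependent Hartree equation, at three levels.

\noindent$\bullet$ \emph{Soliton resolution.} For large times, a solution is the sum of a part close to the set of bound states and a dispersive part.

\noindent$\bullet$ \emph{Global attractor} \cite[Conjecture 1]{LL}. Every weak limit of a solution along times $t_n\to\infty$ is a bound state.

\noindent$\bullet$ \emph{Ionization bound} (the first half of \cite[Conjecture 2]{LL}). The upper limit, as $t\to\infty$, of the number of electrons in a fixed ball is at most the largest mass of a bound state.

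An analogous problem for time-dependent Thomas--Fermi theory is posed in \cite[Section 5]{Nam}. The point of these questions is that the data are arbitrary: they need not be small, symmetric or close to a bound state.

\subsection{The VUU equation in the presence of nuclei}
We prove all three statements for \eqref{VUU}. This requires answers to two questions.

\smallskip
\noindent\underline{$(Q1).$ Characterization of cold solutions.} Which solutions fill a ball of velocities at every point and every time? Can they oscillate, and how many electrons can they carry?

\smallskip
\noindent\underline{$(Q2).$ Global dynamics.} Does every solution approach these states, at all large times and not only on average?

\subsubsection{The collision operator}
For $v,v_*\in\R^3$ and $\omega\in\Sp$, let $v'$ and $v_*'$ be the points $\frac12(v+v_*)\pm\frac12|v-v_*|\omega$. With the usual abbreviations $f_*=f(v_*)$, $f'=f(v')$, $f'_*=f(v'_*)$,
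\begin{equation}\label{defQ}
\begin{gathered}
Q(f)=(1-f)G(f)-fL(f),\\
G(f)=\int|v-v_*|\,b\,f'f_*'(1-f_*)\,d\omega dv_*,\qquad
L(f)=\int|v-v_*|\,b\,f_*(1-f')(1-f_*')\,d\omega dv_* .
\end{gathered}
\end{equation}
The cross section $b$ is a Borel function of $|v-v_*|$ and of the deflection angle. We assume only that
\begin{equation}\label{cross}
b\ \text{is bounded, and}\ b>0\ \text{almost everywhere}.
\end{equation}
Hard spheres correspond to constant $b$.

\subsubsection{Conservation laws and weak solutions}
Let $\sP$ be the set of measurable $f:\R^6\to[0,1]$ with $\int(1+|v|^2)f\,dxdv<\infty$. For $f\in\sP$ we write $j=\int vf\,dv$, $n=\int(1+|v|)f\,dv$, and
\[
E(f)=\frac12\int|v|^2f\,dxdv-\sum_k\int\frac{Z_k\,\rho}{|x-\xi_k|}\,dx+\frac12\int\rho\,U\,dx .
\]
Since $f\le1$, we have $\rho^{5/3}+(\int|v|f\,dv)^{5/4}\le C\int|v|^2f\,dv$. The Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities then give
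\begin{equation}\label{basic}
\rho\in L^1\cap L^{5/3},\quad n\in L^1\cap L^{5/4},\quad \na U\in L^2\cap L^{15/4},\quad \na^2U\in L^{4/3}\cap L^{5/3},
\end{equation}
with norms controlled by $\int(1+|v|^2)f$. Lemma \ref{lemQ} below shows that $Q(f)\in L^{5/4}_\loc(\R^6)$. The attraction is at most $C\|\rho\|_{L^1}+C\|\rho\|_{L^{5/3}}$, which is sublinear in the kinetic energy. Hence the mass and $E(f)$ control the kinetic energy.

\begin{defi}\label{defweak}
A \emph{weak solution} on an interval $I$ is a map $f:I\to\sP$, weakly-$*$ continuous in $L^\infty(\R^6)$, with $\sup_{t\in I}\int(1+|v|^2)f(t)<\infty$, which satisfies \eqref{VUU} and
\begin{equation}\label{mass}
\pa_t\rho+\dv j=0
\end{equation}
in distributions. It is \emph{admissible} if $I=[0,\infty)$ and
\begin{equation}\label{momentum}
\pa_tj+\dv\Big(\int v\otimes v\,f\,dv+\mathfrak m\Big)=-\rho\na\phi_f\qquad\text{in }\mathcal D'((0,\infty)\times\cX),
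\end{equation}
where $\mathfrak m(t)$ is a measure with values in the nonnegative symmetric matrices, of total mass essentially bounded in $t$.
\end{defi}

The defect measure $\mathfrak m$, which may be zero, is allowed as in \cite{LM}. For a weak solution, $\rho$ is weakly continuous in $L^{4/3}\cap L^{5/3}$. Since $|x|^{-1}\in L^{4}+L^{5/2}$, the potential $U$ is bounded and continuous in $(t,x)$, and $U(t,x)\to0$ as $|x|\to\infty$.

\subsubsection{Thomas--Fermi states}
A ball $\{\frac12|v-u|^2<w\}$ has volume $\Theta(w):=\frac{4\pi}3(2w)^{3/2}$. Its indicator function is annihilated by $Q$, because collisions preserve $|v-u|^2+|v_*-u|^2$.

\begin{defi}
A weak solution $g$ is \emph{cold} if, for almost every $(t,x)$, $g(t,x,\cdot)$ is the indicator function of a ball $\FB(t,x)$, possibly empty.
\end{defi}

Lieb and Simon \cite{LS} proved that for each $0<N\le Z$ there is exactly one density $\rho\in L^1\cap L^{5/3}$ of mass $N$ which solves $\rho=\Theta((\mu-\phi)_+)$ for some $\mu\le0$. Here $\phi$ is the potential of $\rho$ and of the nuclei. The Thomas--Fermi ground state
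\[
g^{\rm TF}_N:=\one_{\{\frac12|v|^2+\phi(x)<\mu\}},\qquad g^{\rm TF}_0:=0,
\]
is a stationary, cold and admissible solution.

\subsection{Short review and difficulties}
We recall the work closest to ours.

$\bullet$ For Hartree atoms, Lenzmann and Lewin \cite{LL} proved by a virial argument that the \emph{time average} of the number of electrons in a ball is asymptotically at most $4Z$, and at most $2Z$ for radial data. Chen and Siedentop \cite{CS} obtained the averaged bound $4Z$ for the time-dependent Thomas--Fermi equation and for the Vlasov atom, which is \eqref{VUU} with $K=1$ and $Q=0$. These arguments do not identify the limit states.

$\bullet$ For the inhomogeneous Boltzmann equation for fermions, global solutions with large data were constructed by Dolbeault \cite{Do}, Lions \cite{Li} and Lu \cite{Lu2}. Solutions near equilibrium or vacuum are studied in \cite{OW}, and global regularity for the related Landau--Fermi--Dirac equation in \cite{GH}. Lu \cite{Lu1,Lu3} classified the equilibria of $Q$. Liu and Lu \cite{LiuLu} proved convergence to equilibrium in the homogeneous case, and pointed out the lack of such results for general inhomogeneous data. We know of no earlier theorem that identifies the large-time limits of \eqref{VUU}.

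\smallskip
There are three obstacles.

$\bullet$ The potential vanishes at infinity, so no Fermi--Dirac equilibrium of positive temperature has finite mass. The entropy is unbounded at fixed mass and energy, and the $H$-theorem does not give a finite total dissipation.

$\bullet$ The Coulomb force has long range. Electrons can travel arbitrarily far and return, so relaxation at most times does not imply relaxation at all times.

$\bullet$ The limit states take only the values $0$ and $1$. The usual classification of local equilibria starts from $\log\frac g{1-g}$, which is meaningless here. Moreover the force is a priori unbounded, and nothing is known about the boundary of the vacuum.

\subsection{Notations and main results}
\subsubsection{Notations}
$B(y,r)$ is an open ball and $|A|$ is the Lebesgue measure of $A$. The constants $C,c>0$ may depend on the nuclei, on $b$ and on $\sup_t\int(1+|v|^2)f$. We write $\phi$ for $\phi_f$ when $f$ is clear.

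\subsubsection{Function spaces}
Dispersion is measured in the uniformly local norm
\[
\|h\|_\uloc:=\sup_{y\in\R^3}\int_{B(y,1)}\int_{\R^3}|h(x,v)|\,dvdx .
\]

\subsubsection{Main results}
The attractor is the following set.

\begin{defi}\label{defbound}
A function $g\in\sP$ is a \emph{bound state}, and we write $g\in\sA$, if
\[
g(x,v)=\one_{\{\frac12|v-u(x)|^2<w(x)\}},
\]
where $w\ge0$ is continuous on $\cX$, the set $\{w>0\}$ has finitely many components (possibly none), and each component $D$ has the following properties. The set $\cK(D):=\{k:\xi_k\in\overline D\}$ is nonempty, and there are $\mu_D\in\R$ and $\Omega_D\in\R^3$ such that, in $D$,
\begin{equation}\label{bound}
u=\Omega_D\times(x-\xi_k)\ \text{ for every }k\in\cK(D),\qquad w=\mu_D+\tfrac12|u|^2-\phi_g,\qquad u\cdot\na\phi_g=0 .
\end{equation}
\end{defi}

Our first theorem answers $(Q1)$.

\begin{thm}[Characterization of cold solutions]\label{thmcold}
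A function $g$ is a cold weak solution on $\R$ if and only if it is independent of $t$ and belongs to $\sA$. For $g\in\sA$, the sets $\cK(D)$ are pairwise disjoint and
\begin{equation}\label{charge}
\int_D\Big(\rho+\frac{|\Omega_D|^2}{2\pi}\Big)dx\le\sum_{k\in\cK(D)}Z_k .
\end{equation}
In particular, a bound state has mass at most $Z$.
\end{thm}

\begin{rmk}
By \eqref{bound}, a rotating cloud is axisymmetric and has its nuclei on its axis. A cloud which contains three non-collinear nuclei is at rest.
\end{rmk}

Our second theorem answers $(Q2)$.

\begin{thm}[Soliton resolution]\label{thmmain}
Assume \eqref{cross}. For every $f_0\in\sP$ there is an admissible solution with $f(0)=f_0$ and $E(f(t))\le E(f_0)$. Every admissible solution $f$ has the following properties.
\begin{itemize}
\item[(i).] (Resolution) Every sequence $t_n\to\infty$ has a subsequence along which, for some $g\in\sA$,
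\[
\|f(t_n)-g\|_\uloc+\|\phi_{f(t_n)}-\phi_g\|_{L^\infty(\R^3)}\to0,\qquad E(g)\le\liminf_{n\to\infty}E(f(t_n)).
\]
In particular, $\inf_{g\in\sA}\|f(t)-g\|_\uloc\to0$ as $t\to\infty$.
\item[(ii).] (Ionization bound) For every $R>0$,
\[
\limsup_{t\to\infty}\int_{|x|<R}\rho(t,x)\,dx\le Z .
\]
\item[(iii).] (Spherical atoms) If $K=1$, $\xi_1=0$ and $f(t,Ox,Ov)=f(t,x,v)$ for all rotations $O$, then
\[
\lim_{t\to\infty}\ \inf_{0\le N\le Z}\|f(t)-g_N^{\rm TF}\|_\uloc=0 .
\]
\end{itemize}
\end{thm}

We add four comments.

\noindent\underline{(1).} The constant in (ii) is attained by $g_Z^{\rm TF}$. The set $\sA$ in (i) cannot be reduced, since each of its elements is a stationary admissible solution.

\noindent\underline{(2).} If $E(f(t))\le E(f_0)<0$, every limit in (i) is nonzero. Symmetric data admit symmetric solutions, so (iii) applies to all of them.

\noindent\underline{(3).} All limits have zero temperature, however hot the data are. The proof makes no use of the $H$-theorem, and the solutions need not satisfy it.

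\noindent\underline{(4).} As in \cite[Conjecture 1]{LL}, the convergence is to the \emph{set} of bound states. We do not prove that $g$ is independent of the sequence, and we obtain no rate. Collisions are essential to the proof, which says nothing about the Hartree or the Vlasov equation.

\subsection{Ideas and strategies}
The translates $f(t_n+\cdot)$ converge, along a subsequence, to a weak solution $g$ on $\R$. We show that $g$ does not radiate, that a solution which does not radiate is cold, and that a cold solution is stationary. This scheme is borrowed from the channel of energy method for wave equations of Duyckaerts, Kenig and Merle \cite{DKM}; see also \cite{JLX}.

\subsubsection{Limit solutions do not radiate}
The outward momentum in $\{|x|>R\}$ can decrease only at the rate $CR^{-2}$. This error is not integrable in time. However, one can pass from the radius $R$ to the radius $2R$, and back, in time $R^{3/2}$ and at the cost $CR^{-1/2}$. Summing over dyadic radii gives monotonicity up to $CR^{-1/2}$ over time intervals of any length. Convex multipliers of this type come from $N$-body scattering \cite{Gr,Ya,De}. A two-particle version, in the spirit of the interaction Morawetz estimate \cite{CKSTT}, shows that the remainder disperses.

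\subsubsection{A solution which is not cold radiates}
Wherever $g(t,x,\cdot)$ is not the indicator of a ball, it is positive at almost all velocities. This follows from the spreading argument in Lu's classification \cite{Lu1,Lu3}. We then prove that a positive proportion of the fast electrons escapes, whatever the other electrons do. For this we recover the dispersion rate $t^{-3}$ of \cite{BD} on most trajectories of the rough field, by the maximal function technique of Crippa and De Lellis \cite{CD}.

\subsubsection{Cold solutions are rigid}
Transport and the convexity of the balls give regularity near almost every point of the gas. A comparable effect is known for the kinetic formulation of the eikonal equation \cite{JOP}. Classical local Maxwellians are classified by matching powers of $v$ in the equation for their logarithm; this goes back to Boltzmann, see \cite[Proposition 2.1]{CHJ} for the harmonic trap. We replace the logarithm by the Newtonian potential $(-\Delta_v)^{-1}g$, which is a quadratic polynomial inside the ball. Poisson's equation then excludes dilations, and the positivity of the Coulomb energy excludes any other time dependence.

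\subsection{Organization of the paper}
Theorem \ref{thmcold} is proved in Section \ref{seccold}. Section \ref{seccoll} treats the collision operator and the compactness of solutions. Section \ref{secrad} gives the upper and lower bounds on the radiation, and Section \ref{secmain} combines them. Admissible solutions are constructed in the Appendix.

\section{Proof of Theorem \ref{thmcold}}\label{seccold}

\subsection{Trajectories in the self-consistent field}\label{secflow}
In this subsection $g$ is any weak solution on $\R$. Fix $d>0$ and let $\cX_d$ be the set of points at distance greater than $d$ from the nuclei. Let $F$ be the field obtained from $-\na\phi_g$ by smoothing the nuclear potential outside $\cX_d$. By \eqref{basic},
\begin{equation}\label{Fbound}
F\in L^\infty_t(L^2\cap L^{15/4}),\qquad \na F\in L_t^\infty(L^{4/3}\cap L^{5/3}).
\end{equation}
The vector field $(v,F)$ on $\R^6$ is divergence free and lies in $L^\infty_tW^{1,1}_\loc$. Its quotient by $1+|x|+|v|$ lies in $L_t^\infty(L^1+L^\infty)$, because
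\[
\int_{\{|F|>1+|v|\}}\frac{|F|}{1+|v|}\,dvdx\le C\|F\|_{L^3}^3 .
\]
Under these conditions the DiPerna--Lions theory \cite{DL,AC} provides a measure preserving flow, almost all of whose trajectories are absolutely continuous integral curves. We write $(X(s),V(s))$ for the state at time $t+s$ of the trajectory which leaves $(x,v)$ at time $t$.

For $\chi\in C_c^\infty(\cX_d\times\R^3)$, the function $\chi g$ solves the transport equation of this field with a source in $L^\infty_tL^1$. By the commutator lemma of \cite{DL}, its mollifications in $(x,v)$ solve the same equation up to an error that tends to zero in $L^1$ on bounded time intervals. This has three consequences.

\smallskip
\noindent(F1) Integrating along the flow, we find that for all $t$, all $s>0$ and almost every $(x,v)$ with $X([0,s])\subset\cX_d$,
\[
g(t+s,X(s),V(s))=g(t,x,v)+\int_0^sQ(g)(t+\tau,X(\tau),V(\tau))\,d\tau .
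\]

\noindent(F2) The norm $\|\chi g(t)\|_{L^2}$ is continuous. Together with weak continuity and the bound on the kinetic energy, this gives $g\in C(\R;L^1_\loc(\cX;L^1_v))$.

\smallskip
\noindent(F3) $Q(g)=0$ almost everywhere on $\{g=0\}\cup\{g=1\}$. Indeed, the transport operator applied to $\beta(g)$ gives $\beta'(g)Q(g)$ for $\beta\in C^1$. Take $\beta(g)=\eps\beta_0((g-i)/\eps)$ with $i\in\{0,1\}$, $\beta_0\in C_c^1$ and $\beta_0'(0)=1$, and let $\eps\to0$.

\smallskip
Most trajectories from a given point spread like straight rays, if the time is short or the set of velocities is large.

\begin{lem}\label{lemray}
Let $t\in\R$, $T\in(0,\infty]$ and $\eta\in(0,\frac18]$. Let $A\subset\R^3$ be a ball and $\ell=|A|^{1/3}$. For almost every $x$ there is a set $A(x)\subset A$, depending measurably on $x$, such that
\begin{gather}
|A\setminus A(x)|\le C\eta^{-1}|A|\,(\ell^{-1}+\ell^{-2})\min\{1,(T\ell)^{1/5}\},\label{ray1}\\
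|V(s)-v|\le\eta\quad\text{for }v\in A(x),\qquad \int_{A(x)}h(X(s))\,dv\le\frac8{s^3}\int_{\R^3}h\,dy,\label{ray2}
\end{gather}
for all finite $s\in(0,T]$ and all Borel $h\ge0$. The constant depends only on the norms in \eqref{Fbound}.
\end{lem}

\begin{proof}
Take $t=0$. Let $H(s,\cdot)$ be a large fixed multiple of the Hardy--Littlewood maximal function of $|\na F(s,\cdot)|$. Then $H\in L^\infty_s(L^{4/3}\cap L^{5/3})$, and for $y,\tilde y$ outside a null set,
\[
|F(s,y)-F(s,\tilde y)|\le|y-\tilde y|\,\big(H(s,y)+H(s,\tilde y)\big),
\]
see \cite{CD}. We put $H=\infty$ on that null set. Since the flow preserves measure, for almost every $(x,v)$ the function
\[
\Psi(s,v):=\int_0^s\big(\tau H+|F|\big)(\tau,X(\tau))\,d\tau
\]
is finite for all finite $s$. Fix $x$ for which this holds for almost every $v$, and discard the remaining $v$. Set $A_s=\{v\in A:\Psi(s,v)<\eta\}$ and $A(x)=A_T$. The first part of \eqref{ray2} is then clear.

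Let $v,\tilde v\in A_s$ and let $\delta(\tau)$ be the difference of the two positions. The equation $\ddot X=F$ gives, for $0<\tau\le s$,
\[
\Big|\frac{\delta(\tau)}\tau-(v-\tilde v)\Big|\le2\eta\sup_{0<\tau'\le s}\frac{|\delta(\tau')|}{\tau'} .
\]
The supremum is finite, so it is at most $\frac43|v-\tilde v|$. Therefore $|\delta(s)|\ge\frac s2|v-\tilde v|$. Thus $v\mapsto X(s)$ has a $\frac2s$-Lipschitz inverse on $A_s$, and the second part of \eqref{ray2} holds even with $A_s$ in place of $A(x)$. By H\"older's inequality,
\[
\int_{A_s}h(X(s))\,dv\le8|A|\,(s\ell)^{-3/p}\|h\|_{L^p},\qquad p\ge1 .
\]
If $v\in A\setminus A_T$, then $\int_0^T\one_{A_s}(v)\,\pa_s\Psi\,ds=\eta$. We integrate over $v$, using $p=\frac43,\frac53$ for $H$ and $p=2,\frac{15}4$ for $F$:
\[
\eta|A\setminus A_T|\le C|A|\int_0^T\Big(s\min\{(s\ell)^{-\frac94},(s\ell)^{-\frac95}\}+\min\{(s\ell)^{-\frac32},(s\ell)^{-\frac45}\}\Big)ds .
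\]
This is \eqref{ray1}.
\end{proof}

\subsection{Regular points of a cold solution}
From now on in this section $g$ is cold, so $Q(g)=0$. The indicators of balls, together with $0$, form a closed subset of $L^1(\R^3)$. By (F2), the ball $\FB(t,x)$ is therefore defined for \emph{every} $t$ and almost every $x$.

We call a point of $\R\times\cX$ \emph{regular} if, almost everywhere in some neighborhood, $\FB(t,x)$ contains a fixed nonempty ball. The set $\cR$ of regular points is open. Put $\cR_t=\{x:(t,x)\in\cR\}$. The next criterion uses only one time and one side of the point.

\begin{lem}\label{lemreg}
Let $(t_0,x_0)\in\R\times\cX$, let $\Pi\subset\R^3$ be an open half-space with $0\in\pa\Pi$, and let $B_0=B(u_0,r_0)$ with $r_0>0$. Suppose that
\[
g(t_0,x_0+\tau y,v)\to\one_{B_0}(v)\quad\text{in }L^1_\loc(\Pi\times\R^3)\quad\text{as }\tau\downarrow0 .
\]
Then $(t_0,x_0)\in\cR$.
\end{lem}

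\begin{proof}
Choose $d$ with $x_0\in\cX_{2d}$.

\noindent\underline{Step 1: A slightly later time.} On bounded sets, $g_\tau(s,y,v):=g(t_0+\tau s,x_0+\tau y,v)$ solves the Vlasov equation with the force $\tau F(t_0+\tau s,x_0+\tau y)$. This force is $O(\tau^{1/5})$ in $L^\infty_sL^{15/4}_y$. Test the equation with $\psi(y+(1-s)v,v)$, where $\psi$ has compact support in $\{y-v\in\Pi\}$. We find that $g_\tau(1,y,v)\to\one_{B_0}(v)$ weakly on this set. The limit is an indicator and $0\le g_\tau\le1$, so the convergence holds in $L^1_\loc$.

Hence, along a sequence $\tau\downarrow0$ and for almost every $y\in B_0$, the indicator of $\FB(t_0+\tau,x_0+\tau y)$ converges to $\one_{B_0}$ in $L^1_\loc(y-\Pi)$. The half-space $y-\Pi$ meets $B_0$. Any sequence of balls has a subsequence converging locally to a ball, a half-space, $\emptyset$ or $\R^3$. Among these sets only $B_0$ agrees with $B_0$ on $y-\Pi$. So the balls converge to $B_0$, and the set
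\[
N_\tau:=\{y\in B_0:\FB(t_0+\tau,x_0+\tau y)\not\supset B(u_0,r_0/2)\}
\]
satisfies $|N_\tau|\to0$ along the sequence.

\noindent\underline{Step 2: Back to a full neighborhood.} Let $|t-t_0|<\kappa\tau$ and $|x-x_0|<\kappa\tau$, with $\kappa\in(0,\frac12)$ small in terms of $B_0$. Apply Lemma \ref{lemray} with $A=B(u_0,r_0/4)$, $\eta=\min\{1,r_0\}/8$ and $T=t_0+\tau-t$. For small $\tau$ and $v\in A(x)$, the trajectory stays in $\cX_d$, and
\[
X(T)\in x_0+\tau B_0,\qquad V(T)\in B(u_0,r_0/2).
\]
By (F1), almost every such $v$ lies in $\FB(t,x)$ unless $X(T)\in x_0+\tau N_\tau$. So \eqref{ray1} and \eqref{ray2} give, for almost every such $x$,
\[
|A\setminus\FB(t,x)|\le C(r_0)\,\tau^{1/5}+64|N_\tau| .
\]
A convex set which misses a point of $B(u_0,r_0/8)$ misses a fixed fraction of $A$. For small $\tau$ in the sequence we conclude that $\FB(t,x)\supset B(u_0,r_0/8)$.
\end{proof}

On $\cR$ we write $\FB(t,x)=\{\frac12|v-u|^2<w\}$, so that $\rho=\Theta(w)$ and $j=\rho u$.

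\begin{lem}\label{lemlocal}
The functions $u$ and $w>0$ have continuous representatives on $\cR$, which describe $g(t)$ on $\cR_t$ for every $t$. Each point of $\cR$ lies in a cylinder (an open interval times an open ball) in which
\[
u=c(t)+\alpha(t)x+\Omega(t)\times x
\]
with Lipschitz coefficients, $q:=w+\phi$ is a polynomial in $x$ of degree at most two, and
\begin{equation}\label{euler}
\pa_tu+u\cdot\na u+\na q=0,\qquad \pa_tw+u\cdot\na w+2\alpha w=0,\qquad \dot\Omega+2\alpha\Omega=0 .
\end{equation}
\end{lem}

\begin{proof}
Work in a small cylinder on which $\FB(t,x)\supset B_*$. There $|u|\le C+\sqrt{2w}\in L^\infty_tL^5_x$. Let $\mathsf N=(4\pi|v|)^{-1}*_vg$ and $\mathsf N_i=(4\pi|v|)^{-1}*_v(v_ig)$. For $v\in\FB(t,x)$, and hence for $v\in B_*$,
\[
\mathsf N=w-\frac{|v-u|^2}6,\qquad \mathsf N_i=u_i\mathsf N+(v_i-u_i)\Big(\frac w3-\frac{|v-u|^2}{10}\Big).
\]
For $\zeta\in C_c^\infty(B_*)$, the function $(4\pi|v|)^{-1}*\zeta$ is smooth and bounded, with bounded gradient. It may be used as a test function in $v$, since $n$ and $\rho\na\phi$ are integrable on the cylinder. We obtain
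\[
\pa_t\mathsf N+\sum_i\pa_{x_i}\mathsf N_i-\na\phi\cdot\na_v\mathsf N=0\qquad\text{for }v\in B_*,
\]
in distributions. The left side is a polynomial in $v$, so its coefficients vanish. The terms of degree two and one give
\begin{gather}
\pa_iu_k+\pa_ku_i=\tfrac23(\dv u)\,\delta_{ik},\label{killing}\\
\tfrac13\pa_tu+\tfrac2{15}\dv(u\otimes u)-\tfrac1{10}\na|u|^2+\tfrac13\na q=0.\label{degreeone}
\end{gather}
The distributional solutions of \eqref{killing} on a ball of $\R^3$ are the conformal Killing fields. Thus
\[
u=c+\alpha x+\Omega\times x+2(k\cdot x)x-|x|^2k,
\]
where $c,\alpha,\Omega,k$ are bounded functions of $t$. By \eqref{killing}, $\frac12\na|u|^2=\frac23u\dv u-u\cdot\na u$, and \eqref{degreeone} becomes the first equation in \eqref{euler}. Testing it with finitely many functions of $x$ shows that the coefficients are Lipschitz. In its curl, the part of degree two in $x$ is $24(k\cdot x)\,k\times x$, so $k=0$. What remains of the curl is $\dot\Omega+2\alpha\Omega=0$. It follows that $q(t,\cdot)$ is a polynomial of degree at most two for almost every $t$.

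The flow $\Xi_t$ of $u$ consists of similarities, of ratio $\lambda(t)$ with $\dot\lambda=\alpha\lambda$. By \eqref{mass}, locally and almost everywhere,
\begin{equation}\label{profile}
w(t,\Xi_t(y))=\lambda(t)^{-2}W(y)
\end{equation}
for some function $W$. This is the second equation in \eqref{euler}. Since $w(t,\cdot)=q-\phi$ is continuous for almost every $t$, so is $W$. Hence $w$ and $q$ are continuous in $(t,x)$. By continuity and (F2), the conclusions hold for every $t$.
\end{proof}

\subsection{Rigidity}
We now pass from this local description to the global one.

\begin{proof}[Proof of Theorem \ref{thmcold}]
Let $g$ be a cold weak solution on $\R$.

\smallskip
\noindent\underline{Step 1: The clouds at a fixed time.} Fix $t$. Lemma \ref{lemreg} applies at every Lebesgue point of $x\mapsto g(t,x,\cdot)\in L^1_v$ at which the ball is nonempty. So $g(t,x,\cdot)=0$ for almost every $x\notin\cR_t$, and we put $w=0$ outside $\cR$.

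Let $D$ be a component of $\cR_t$. Since $D$ is connected, $u(t,\cdot)$ and $q(t,\cdot)$ are given on $D$ by single polynomials $u_D$ and $q_D$. We claim that
\begin{equation}\label{bdry}
q_D=\phi\qquad\text{on }\pa D\cap\cX .
\end{equation}
Otherwise $q_D>\phi$ near some point of $\pa D\cap\cX$. Take a point of $D$ very close to it, and let $x_0\in\pa D$ be nearest to that point. Then $x_0\in\cX$, $q_D(x_0)>\phi(t,x_0)$, and $D$ contains a ball whose boundary passes through $x_0$. By the continuity of $u_D$ and $q_D-\phi$, Lemma \ref{lemreg} gives $x_0\in\cR_t$. This is impossible for a boundary point of a component of $\cR_t$.

Thus $w\one_D$ is continuous on $\cX$, and $D$ is a component of $\{x\in\cX:q_D>\phi\}$. Since $\phi\to-\infty$ at the nuclei, $D$ contains a punctured neighborhood of $\xi_k$ for each $k\in\cK(D)$. In particular the sets $\cK(D)$ are pairwise disjoint.

\smallskip
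\noindent\underline{Step 2: No dilation.} On $\cX$ we have $\Delta\phi=-4\pi\rho$. In a cylinder of Lemma \ref{lemlocal} this gives $\Delta w=4\pi\Theta(w)+\gamma(t)$, where $\gamma=\Delta q$. By \eqref{profile},
\[
\Delta W-4\pi\lambda(t)\,\Theta(W)=\lambda(t)^4\gamma(t).
\]
If $\lambda$ took two values, subtraction would show that $W$ is constant. Then $w(t,\cdot)$ would be constant on an open subset of a component $D$. It is real analytic in $D$, being a positive solution of the elliptic equation above, so it would be a positive constant on $D$. By \eqref{bdry} we would have $D=\cX$, and the mass would be infinite. Hence $\alpha=0$. By \eqref{euler}, $\Omega$ is constant in each cylinder, and
\begin{equation}\label{rigid}
\pa_tw+u\cdot\na w=0,\qquad \Delta w=4\pi\rho+2|\Omega|^2\qquad\text{in }\cR .
\end{equation}

\noindent\underline{Step 3: The charge of a cloud.} Fix $t$ and $D$. The function $w\one_D$ is continuous and nonnegative on $\cX$, and subharmonic where it is positive. So it is subharmonic on $\cX$. Near $\xi_k$ it equals $q_D-\phi$ if $k\in\cK(D)$, and it vanishes otherwise. Therefore
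\[
\Delta(w\one_D)\ge(4\pi\rho+2|\Omega_D|^2)\one_D-4\pi\sum_{k\in\cK(D)}Z_k\delta_{\xi_k}\qquad\text{in }\mathcal D'(\R^3).
\]
Test this with $\chi(x/R)$, where $\chi\ge0$ is a cutoff equal to $1$ near the origin. Since $w\in L^{3/2}$, the left side is $O(R^{-1})$. Letting $R\to\infty$ gives \eqref{charge}. In particular $\cK(D)\neq\emptyset$, there are at most $K$ components, and $|D|<\infty$ if $\Omega_D\ne0$. The mean value inequality also shows that $w\one_D\to0$ at infinity.

\smallskip
\noindent\underline{Step 4: The nuclei lie on the axes.} By \eqref{mass},
\[
\pa_t\phi=Y:=-\sum_i\pa_i|x|^{-1}*j_i,
\]
and $Y\in L^\infty_tL^2_x$ because $j\in L_t^\infty L_x^{6/5}$. In each cylinder, \eqref{rigid} gives $\pa_tq=Y-u\cdot\na w\in L^\infty_tL^2_x$. So the coefficients of $q$ are Lipschitz, and $Y-u\cdot\na w$ is a polynomial in $x$ for almost every $t$. Countably many cylinders cover $\cR$. Hence, for almost every $t$ and every component $D$ of $\cR_t$, there is a polynomial $P_D$ with
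\begin{equation}\label{Yeq}
Y-u_D\cdot\na w=P_D\qquad\text{in }D .
\end{equation}
Let $k\in\cK(D)$. By \eqref{Yeq}, $u_D\cdot\na w$ is square integrable near $\xi_k$. On the other hand $w=q_D-\phi$, and $u_D(x)-u_D(\xi_k)$ is orthogonal to $x-\xi_k$. So, up to a function which is square integrable near $\xi_k$, $u_D\cdot\na w$ equals
\[
-Z_k\,\frac{u_D(\xi_k)\cdot(x-\xi_k)}{|x-\xi_k|^3}.
\]
This forces $u_D(\xi_k)=0$.

In a cylinder, the continuous function $c(t)$ therefore takes its values in the finite set $\{-\Omega\times\xi_k\}_{k}$. So it is constant, and $\pa_tu=0$ in $\cR$. Now \eqref{euler} reads $\na q=\frac12\na|u|^2$. It follows that $q_D=\mu_D+\frac12|u_D|^2$ for some $\mu_D\in\R$. It also follows that $P_D$, which is locally $\pa_tq$, is constant in $x$.

\smallskip
\noindent\underline{Step 5: Stationarity.} Fix $t$ as in Step 4. If $\Omega_D=0$, then $u=0$ in $D$. Suppose that $\Omega_D\neq0$. Then $u$ is bounded on $D$, because $\frac12|u|^2=w+\phi-\mu_D$ is bounded near infinity. The field $u$ is tangent to the spheres around each nucleus in $\overline D$, and $u\cdot\na q_D=0$. Hence
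\[
u\cdot\na w=-u\cdot\na\phi\in L^2(D).
\]
Also $\Theta'(w)\in L^3$ and $|D|<\infty$. The field $\Theta((w-\eps)_+)u\one_D$ has compact support, is $C^1$ on $\cX$, and is $O(|x-\xi_k|^{-1/2})$ near the nuclei. We take its divergence and let $\eps\downarrow0$. This gives
\[
\sigma_D:=-\dv(\rho u\one_D)=-\Theta'(w)(u\cdot\na w)\one_D\in L^1\cap L^{6/5},\qquad\int\sigma_D\,dx=0 .
\]
With $\sigma=\sum_D\sigma_D=-\dv j$, we have $Y=|x|^{-1}*\sigma$. The Coulomb kernel is positive definite. Using \eqref{Yeq} with constant $P_D$, we find
\[
0\le\int\sigma Y\,dx=\sum_D\int_D\sigma_D\,(P_D+u\cdot\na w)\,dx=-\sum_D\int_D\Theta'(w)(u\cdot\na w)^2dx .
\]
So $u\cdot\na w=u\cdot\na\phi=0$ and $\sigma=0$. By \eqref{mass}, $\rho$ is independent of $t$. The same then holds for $\phi$, for $w$ and for $\cR_t=\{w>0\}$, and by Step 4 for $u$. We have shown that $g\in\sA$.

\smallskip
\noindent\underline{Step 6: The converse.} Let $g\in\sA$. In $D\times\R^3$ the function
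\[
e:=\tfrac12|v-u|^2-w=\tfrac12|v|^2-u\cdot v+\phi-\mu_D
\]
satisfies $v\cdot\na_xe-\na\phi\cdot\na_ve=u\cdot\na\phi=0$. If $\beta$ is smooth and vanishes on $[-\eps,\infty)$, then $\one_D\beta(e)$ solves the Vlasov equation on $\cX\times\R^3$, since $w=0$ on $\pa D\cap\cX$. By approximation so does $g$. As at the end of Step 1, near each nucleus either $w\to\infty$ or $w=0$. So $g$ is locally constant near $\{\xi_k\}\times\R^3$, and \eqref{VUU} holds on $\R^6$. Each $\rho\one_D$ is invariant under the rotations generated by $u$, which gives \eqref{mass}. Thus $g$ is a cold weak solution, and Steps 1 and 3 apply to it. Its velocity support is locally bounded on $\cX$, so \eqref{momentum} also holds, with $\mathfrak m=0$.
\end{proof}

\section{The collision operator and the filling lemma}\label{seccoll}
The four velocities of a collision are the vertices of a rectangle:
\[
v'=v+p,\qquad v'_*=v+p_*,\qquad v_*=v+p+p_*,\qquad p\cdot p_*=0 .
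\]
In Carleman's variables, $|v-v_*|\,d\omega dv_*=4\,d\mathfrak s$, where $d\mathfrak s:=\delta(p\cdot p_*)\,dpdp_*$. The measure $dv\,d\mathfrak s$ does not depend on which vertex is called $v$. Polar coordinates give
\begin{equation}\label{funk}
\int h_1(p)h_2(p_*)\,d\mathfrak s=(\mathcal F\hat h_1,\hat h_2)_{L^2(\Sp)},\qquad \hat h(\omega):=\int_0^\infty h(r\omega)\,r\,dr,
\end{equation}
where $\mathcal F$ is integration over great circles. On spherical harmonics of degree $l$, $\mathcal F$ is multiplication by $2\pi P_l(0)$, which tends to zero. So $\mathcal F$ is compact on $L^2(\Sp)$.

We write $G_\Lambda,L_\Lambda,Q_\Lambda$ for the operators \eqref{defQ} restricted to $|v-v_*|\le\Lambda$. In the next three lemmas, the functions depend only on $v$ and take values in $[0,1]$. The first two are variants of results in \cite{Li,Lu2}.

\begin{lem}\label{lemQ}
For $\Lambda\ge1$,
\[
(G+L)(f)\le C\int|v-v_*|f_*\,dv_*,\qquad (G-G_\Lambda+L-L_\Lambda)(f)\le C\Lambda^{-1/2}\int(1+|v-v_*|^2)f_*\,dv_* .
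\]
\end{lem}

\begin{proof}
The bounds for $L$ are immediate. For $0\le h\le1$ we have $(\int_0^\infty hr\,dr)^2\le\int_0^\infty hr^3dr$, the extreme case being the indicator of an interval $[0,r_0]$. Hence $\|\hat h\|_{L^2}^2\le\int|p|h\,dp$, and \eqref{funk} with $h_1=h_2=f(v+\cdot)$ bounds $G$. If $|v-v_*|>\Lambda$, then $|p|$ or $|p_*|$ exceeds $\Lambda/2$. For the corresponding factor we use $\int_{|p|>\Lambda/2}|p|h\le\frac2\Lambda\int|p|^2h$.
\end{proof}

\begin{lem}\label{lemweak}
If $f_n\rightharpoonup f$ weakly-$*$ in $L^\infty(\R^3)$, then $Q_\Lambda(f_n)\to Q_\Lambda(f)$ in distributions.
\end{lem}

\begin{proof}
The quartic terms in $Q_\Lambda$ cancel, so every term involves at most three vertices. Any three vertices of a rectangle consist of a corner and its two neighbors. After relabelling, it suffices to pass to the limit in
\[
\int h_n^0(v)\Big(\int h^1_n(v+p)\,h_n^2(v+p_*)\,\psi(v,p,p_*)\,d\mathfrak s\Big)dv,
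\]
where each $h_n^i$ is $1$ or $f_n$, and $\psi\in L^1(dv\,d\mathfrak s)$. By density we may take $\psi=\psi_0(v)\psi_1(p)\psi_2(p_*)$ with $\psi_i\in C_c$. The inner integral is then bounded. It converges for every $v$, by \eqref{funk} and the compactness of $\mathcal F$. So it converges in $L^1_v$, which is enough.
\end{proof}

We use the following theorem of Lu \cite{Lu1}. \emph{If $0\le f\le1$, $0<\int(1+|v|^2)f\,dv<\infty$ and $f'f_*'(1-f)(1-f_*)=ff_*(1-f')(1-f_*')$ almost everywhere, then $f$ is a Fermi--Dirac distribution (so that $0<f<1$) or the indicator of a ball.} The argument below is adapted from his proof.

\begin{lem}[Filling lemma]\label{lemfill}
Let $\int(1+|v|^2)f\,dv<\infty$, and suppose that $Q(f)=0$ almost everywhere on $\{f=0\}\cup\{f=1\}$. Then either $0<f<1$ almost everywhere, or $f$ is the indicator of a ball, possibly empty.
\end{lem}

\begin{proof}
The hypothesis says that $G(f)=0$ on $\{f=0\}$ and $L(f)=0$ on $\{f=1\}$. Let $S=\{0<f<1\}$. If $|S|=0$, then by \eqref{cross} both products in Lu's theorem vanish, and the second alternative holds.

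Suppose that $|S|>0$. For a bounded set $S_0\subset S$ of positive measure, let
\[
\Gamma(v)=\int\one_{S_0}(v+p)\,\one_{S_0}(v+p_*)\,\one_{S_0}(v+p+p_*)\,d\mathfrak s .
\]
Where $\Gamma>0$, both $G(f)$ and $L(f)$ are positive. So $\{\Gamma>0\}\subset S$ up to a null set.

The restriction of $\mathfrak s$ to $\{|p+p_*|<r\}$ has mass $\pi^2r^4$. Its images under $p$, $p_*$ and $p+p_*$ have densities at most $\pi r^2|z|^{-1}\one_{|z|<r}$. With $r$ large, this shows that $\Gamma$ is continuous. With $r$ small, it shows that $\Gamma>0$ at the density points of $S_0$. Hence $S$ contains a ball $B(z,r_0)$, up to a null set.

Take this ball as $S_0$. If $0<|v-z|<\sqrt2\,r_0$, a square with diagonal $[v,z]$ has its other three vertices in $S_0$, so $\Gamma(v)>0$. Thus $S$ contains $B(z,\sqrt2\,r_0)$, and by iteration $S=\R^3$, up to null sets.
\end{proof}

For the construction of solutions we also need the \emph{$\eps$-equation}. It is \eqref{VUU} with $Q_{1/\eps}$ in place of $Q$, and with $(|x|^2+\eps^2)^{-1/2}$ in place of $|x|^{-1}$ in both parts of the potential. This kernel is the convolution of $|x|^{-1}$ with an approximate identity. We denote the corresponding energy by $E_\eps$. The value $\eps=0$ stands for \eqref{VUU} itself.

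\begin{prop}\label{propcomp}
Let $\eps_n\ge0$ tend to zero, and let $f_n$ be weak solutions of the $\eps_n$-equations on intervals $I_n\uparrow I$, with $\sup_{n,t}\int(1+|v|^2)f_n<\infty$. Along a subsequence, $f_n(t)\rightharpoonup f(t)$ weakly-$*$ for every $t\in I$, where $f$ is a weak solution of \eqref{VUU}. Moreover $\rho_n\na\phi_n\to\rho\na\phi$ in distributions for $x\in\cX$, and $E(f(t))\le\liminf E_{\eps_n}(f_n(t))$.
\end{prop}

\begin{proof}
By \eqref{basic} and Lemma \ref{lemQ}, the forces and the collision terms are bounded in $L^\infty_tL^{5/4}_\loc(\R^6)$. So the $f_n$ are weakly equicontinuous in time, and a subsequence converges weakly-$*$ for every $t$. By the bound on the kinetic energy, $\rho_n(t)\rightharpoonup\rho(t)$ in $L^p$ for $1<p\le\frac53$, and $j_n(t)\rightharpoonup j(t)$ in $L^{5/4}$. By Rellich's theorem, $\na U_n(t)\to\na U(t)$ in $L^3_\loc$. This allows us to pass to the limit in \eqref{mass}, in $f_n\na\phi_n$, and in $\rho_n\na\phi_n$ on $\cX$.

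We use the averaging lemma of \cite{DLM}: if $f_n$, $S_n$ and $S_n'$ are bounded in $L^p_\loc$, $1<p\le2$, and $(\pa_t+v\cdot\na_x)f_n=S_n+\dv_vS_n'$, then $\int f_n\psi\,dv$ is relatively compact in $L^1_\loc$ for each $\psi\in C_c^\infty(\R^3)$. Apply it to a countable dense family of $\psi$. Along a further subsequence, $f_n(t,x,\cdot)\rightharpoonup f(t,x,\cdot)$ for almost every $(t,x)$. Lemma \ref{lemweak} and dominated convergence give $Q_\Lambda(f_n)\to Q_\Lambda(f)$ in distributions. By Lemma \ref{lemQ}, the rest of the collision term is $O(\Lambda^{-1/2})$ in $L^1_\loc$, uniformly in $n$. So $f$ solves \eqref{VUU}.

Finally, the attraction converges because $|x|^{-1}\in L^4+L^{5/2}$. The kinetic and the repulsive energies have nonnegative integrands and are lower semicontinuous.
\end{proof}

\section{Almost monotonicity and estimates of the radiation}\label{secrad}

\subsection{Upper bounds at large times}
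In this subsection $f$ is an admissible solution and $R\ge R_0:=1+2\max_k|\xi_k|$. For $m\in\{1,2\}$ we write $\mathbf x=(x_1,\dots,x_m)$ and $\mathbf v=(v_1,\dots,v_m)$ for points of $(\R^3)^m$, and $f^{\otimes m}=\prod_if(t,x_i,v_i)$.

\begin{lem}\label{lemmono}
Let $(a_R)_{R\ge R_0}$ be smooth convex functions on $(\R^3)^m$ such that, uniformly in $R$,
\[
|\na a_R|+|\na^2a_R|\le C,\qquad|a_{2R}-a_R|\le CR,\qquad\na_{x_i}a_R=0\ \text{ where }|x_i|<R .
\]
Put $P_R(t)=\int\na^2a_R(\mathbf v,\mathbf v)f^{\otimes m}\,d\mathbf xd\mathbf v\ge0$. Then
\[
\limsup_{t\to\infty}\int_t^{t+R}P_R(s)\,ds\le CR^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $J_R(t)=\int\na a_R\cdot\mathbf v\,f^{\otimes m}d\mathbf xd\mathbf v$, which is bounded. We differentiate it by \eqref{mass}, \eqref{momentum} and, if $m=2$, the product rule. The test function $\na_{x_i}a_R$ vanishes when $x_i$ is near a nucleus. It is bounded with bounded gradient, and all fluxes have finite mass, so a cutoff at infinity can be removed. We find that $J_R$ is Lipschitz, after a change on a null set of times, and that $J_R'$ is the sum of $P_R$ and three terms.

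The term containing $\mathfrak m$ is nonnegative by convexity. So is the repulsion: if $a$ denotes $a_R$ as a function of one variable $x_i$, the other being frozen, then
\[
-\int\rho\,\na U\cdot\na a\,dx=\frac12\iint\frac{(\na a(x)-\na a(y))\cdot(x-y)}{|x-y|^3}\rho(x)\rho(y)\,dxdy\ge0 .
\]
The nuclear force is $O(R^{-2})$ on the support of $\na_{x_i}a_R$. Hence
\begin{equation}\label{Jprime}
J_R'\ge P_R-CR^{-2}.
\end{equation}
By \eqref{mass}, $J_R-J_{2R}$ is the derivative of $\int(a_R-a_{2R})\rho^{\otimes m}d\mathbf x$. So its integral over any time interval is $O(R)$, and the means of $J_R$ and $J_{2R}$ over $[t,t+R^{3/2}]$ differ by at most $CR^{-1/2}$. We compare these means with the values at the endpoints by \eqref{Jprime}, and obtain
\begin{equation}\label{updown}
J_R(t)\le J_{2R}(t+R^{3/2})+CR^{-1/2},\qquad J_{2R}(t)\le J_R(t+R^{3/2})+CR^{-1/2}.
\end{equation}

Let $t\le t'$, and let $l\ge0$ be the largest integer with $2\sum_{0\le i<l}(2^iR)^{3/2}\le t'-t$. Starting at time $t$, we use the first inequality in \eqref{updown} $l$ times, to reach the radius $2^lR$. We stay at this radius for the spare time, which is less than $2(2^lR)^{3/2}$. By \eqref{Jprime} this costs at most $C(2^lR)^{-1/2}$. We then use the second inequality $l$ times, and are back at the radius $R$ at time $t'$. The errors form a geometric series, so
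\[
J_R(t)\le J_R(t')+CR^{-1/2}\qquad\text{for all }0\le t\le t' .
\]
It follows that $\limsup_{t\to\infty}J_R\le\liminf_{t\to\infty}J_R+CR^{-1/2}$. Integrating \eqref{Jprime} over $[t,t+R]$ finishes the proof.
\end{proof}

We measure the radiation of a weak solution by
\[
\mathscr E_R(f;t):=\frac1R\int_t^{t+R}\int_{2R\le|x|\le3R}\int_{\R^3}|v|^2f\,dvdxds .
\]

\begin{prop}\label{propupper}
For $R\ge R_0$,
\begin{gather}
\limsup_{t\to\infty}\mathscr E_R(f;t)\le CR^{-1/2},\label{norad}\\
\limsup_{t\to\infty}\sup_{|z|\ge9R}\int_{B(z,1)}\rho(t,x)\,dx\le CR^{-3/22}.\label{disperse}
\end{gather}
\end{prop}

\begin{proof}
For \eqref{norad}, take $m=1$ and $a_R(x)=Ra(x/R)$. Here $a$ is smooth, radial and convex, vanishes for $|x|\le1$, equals $|x|-\text{const}$ for $|x|\ge4$, and has positive definite Hessian for $2\le|x|\le3$. Then $\mathscr E_R(f;t)\le C\int_t^{t+R}P_R$.

For \eqref{disperse}, take $m=2$ and
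\[
\tilde a_R(x,y)=\max\big\{0,\ 3|x|-6R,\ 3|y|-6R,\ 2|x|+2|y|+|x-y|-12R\big\}.
\]
If $|x|<2R$, the second entry is below the first and the fourth is below the third. So $\tilde a_R$ does not depend on $x$ there, and likewise for $y$. If $|x|,|y|\ge6R$, the fourth entry is the largest. Let $a_R$ be the convolution of $\tilde a_R$ with a fixed mollifier supported in the unit ball of $\R^6$. The hypotheses of Lemma \ref{lemmono} hold. A mollification of $|\cdot|$ on $\R^3$ has positive definite Hessian everywhere. Therefore, with $c$ independent of $R$,
\[
\na^2a_R(\mathbf v,\mathbf v)\ge c|v_1-v_2|^2\qquad\text{if }|x|,|y|\ge7R\text{ and }|x-y|\le4 .
\]

Let $|z|\ge9R$ and $h(v)=\int_{B(z,2)}f(s,x,v)\,dx$. Since $h\le C$, we have $\int|v_1-v_2|^2h(v_1)\,dv_1\ge c(\int h)^{5/3}$ for every $v_2$. Hence
\[
P_R(s)\ge c\Big(\int_{B(z,2)}\rho(s,x)\,dx\Big)^{8/3}.
\]
Put $\delta=\int_{B(z,1)}\rho(t)$. By \eqref{mass} with a cutoff between the two balls, $\int_{B(z,2)}\rho(s)\ge\delta/2$ for $t\le s\le t+c\delta$, and we may assume $c\delta\le1$. So $\int_t^{t+R}P_R\ge c\,\delta^{11/3}$, and \eqref{disperse} follows from Lemma \ref{lemmono}.
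\end{proof}

\subsection{Lower bound for solutions which are not cold}
The next estimate holds for arbitrary weak solutions.

\begin{prop}\label{proplower}
Let $g$ be a weak solution on $\R$ which is not cold. Then there is $t_0$ such that
\[
\liminf_{R\to\infty}\mathscr E_R(g;t_0)>0 .
\]
\end{prop}

\begin{proof}
\noindent\underline{Step 1: Fast electrons are present.} By (F3), Lemma \ref{lemfill} applies to $g(t,x,\cdot)$ for almost every $(t,x)$. As $g$ is not cold, its first alternative holds on a set of positive measure. So there are a time, which we take to be $t_0=0$, and a bounded set $S\subset\cX$ with $|S|>0$, such that $g(0)>0$ almost everywhere on $S\times\R^3$. After shrinking $S$, we can find $e\in\Sp$, $\theta\in(0,\frac14)$ and $d>0$ with
\[
\{x+s\nu:\ x\in S,\ s\ge0,\ |\nu-e|\le2\theta\}\subset\cX_d .
\]
We use the flow of Section \ref{secflow} for this $d$.

\smallskip
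\noindent\underline{Step 2: The field does not stop them.} Apply Lemma \ref{lemray} with $t=0$, $T=\infty$, $\eta=\frac18$ and $A=B(\Lambda e,\theta\Lambda)$. Fix $\Lambda\ge8$ so large that $\theta\Lambda\ge1$ and that \eqref{ray1} gives $|A(x)|\ge|A|/2$. Then
\[
\Sigma:=\{(x,v):x\in S,\ v\in A(x)\}
\]
has positive measure. A trajectory issued from $\Sigma$ satisfies $|V(s)-\Lambda e|\le2\theta\Lambda$ for all $s\ge0$. So it stays in $\cX_d$, and
\begin{equation}\label{speed}
\Lambda/2\le|V(s)|\le2\Lambda,\qquad|X(s)-x|\ge\Lambda s/2 .
\end{equation}

\noindent\underline{Step 3: Collisions do not stop them.} By Lemma \ref{lemQ}, $L(g)(s,X,V)\le C\Lambda\,n(s,X)$ on these trajectories. By \eqref{ray2},
\[
\int_\Sigma\int_1^\infty n(s,X(s))\,ds\,dxdv\le8|S|\sup_s\|n(s)\|_{L^1}\int_1^\infty\frac{ds}{s^3}<\infty .
\]
The integral over $0\le s\le1$ is at most $C\Lambda^3\sup_s\|n(s)\|_{L^1}$, since the flow preserves measure. Thus
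\[
\vartheta(x,v):=\int_0^\infty L(g)(s,X(s),V(s))\,ds<\infty\qquad\text{almost everywhere on }\Sigma .
\]
Since $Q(g)\ge-gL(g)$, (F1) and Gr\"onwall's lemma give $g(s,X(s),V(s))\ge g(0,x,v)e^{-\vartheta(x,v)}$ for almost every $s>0$ and $(x,v)\in\Sigma$.

\smallskip
\noindent\underline{Step 4: Conclusion.} Let $R$ be large. By \eqref{speed}, every trajectory from $\Sigma$ crosses the shell $2R\le|x|\le3R$ before time $R$, and spends at least the time $R/(2\Lambda)$ in it. Since the flow preserves measure,
\[
\mathscr E_R(g;0)\ge\frac\Lambda8\int_\Sigma g(0,x,v)\,e^{-\vartheta(x,v)}\,dxdv .
\]
The right side is positive and independent of $R$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secmain}
The existence statement is Proposition \ref{propexist} below. Let $f$ be any admissible solution.

\begin{proof}[Proof of (i)]
Let $t_n\to\infty$. By Proposition \ref{propcomp} with $\eps_n=0$, along a subsequence $f(t_n+t)\rightharpoonup g(t)$ for every $t\in\R$, where $g$ is a weak solution on $\R$. By lower semicontinuity and \eqref{norad},
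\[
\mathscr E_R(g;t)\le\liminf_{n\to\infty}\mathscr E_R(f;t_n+t)\le CR^{-1/2}\qquad\text{for all }t\in\R,\ R\ge R_0 .
\]
By Proposition \ref{proplower}, $g$ is cold. By Theorem \ref{thmcold}, it is independent of $t$ and belongs to $\sA$. The inequality for the energy is part of Proposition \ref{propcomp}.

Since $g$ takes only the values $0$ and $1$, we have $|f(t_n)-g|=(1-2g)(f(t_n)-g)$. So the weak convergence implies convergence in $L^1_\loc(\R^6)$. By the bound on the kinetic energy,
\begin{equation}\label{localconv}
\int_{|x|<R}\int_{\R^3}|f(t_n)-g|\,dvdx\to0\qquad\text{for every }R .
\end{equation}
On distant unit balls, the mass of $f(t_n)$ is uniformly small by \eqref{disperse}, and that of $g$ is small because $g\in L^1$. Hence $\|f(t_n)-g\|_\uloc\to0$.

The functions $\sigma_n=\int|f(t_n)-g|\,dv$ are bounded in $L^1\cap L^{5/3}$. For $0<\delta<1$, we split the Coulomb kernel at the radii $\delta$ and $1/\delta$:
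\[
\|\phi_{f(t_n)}-\phi_g\|_{L^\infty}\le C\delta^{1/5}\|\sigma_n\|_{L^{5/3}}+C\delta^{-4}\|f(t_n)-g\|_\uloc+\delta\|\sigma_n\|_{L^1}.
\]
Let $n\to\infty$ and then $\delta\to0$. The last assertion of (i) holds because the sequence was arbitrary.
\end{proof}

\begin{proof}[Proof of (ii)]
Apply \eqref{localconv} to a sequence along which the upper limit is attained. The limit $g$ has mass at most $Z$ by Theorem \ref{thmcold}.
\end{proof}

\begin{proof}[Proof of (iii)]
Every limit $g$ in (i) is spherically symmetric. If $g\ne0$, it has exactly one cloud $D$, which is a punctured ball or all of $\cX$. The field $\Omega_D\times x$ commutes with all rotations, so $\Omega_D=0$. By Newton's theorem and \eqref{charge},
\[
\pa_r\phi_g=r^{-2}\Big(Z-\int_{|x|<r}\rho\,dx\Big)\ge0 .
\]
Hence $\phi_g\ge\mu_D$ outside $D$, and $w=(\mu_D-\phi_g)_+$ on all of $\cX$. The mass is finite, so $\mu_D\le0$. By the uniqueness theorem of \cite{LS}, $g=g_N^{\rm TF}$ with $N=\int\rho\,dx$.
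\end{proof}

\section{Appendix}
It remains to construct admissible solutions. The iteration below follows the approach of \cite{Do} for integrable kernels.

\begin{prop}\label{propexist}
For every $f_0\in\sP$ there is an admissible solution with $f(0)=f_0$ and $E(f(t))\le E(f_0)$ for all $t$. If $K=1$, $\xi_1=0$ and $f_0$ is spherically symmetric, the solution can be chosen spherically symmetric.
\end{prop}

\begin{proof}
\noindent\underline{Step 1: The $\eps$-equation.} Choose $f_0^\eps\in C_c^\infty(\R^6;[0,1])$ with $\int(1+|v|^2)|f_0^\eps-f_0|\to0$, spherically symmetric if $f_0$ is. Fix $\eps>0$ and put $\Lambda=1/\eps$. For integrable $h:\R^6\to[0,1]$, let $F[h]$ be the regularized force. It is smooth in $x$, and
\[
\|F[h]\|_{W^{1,\infty}}\le C_\eps(1+\|h\|_{L^1}),\qquad\|F[h]-F[\tilde h]\|_{L^\infty}\le C_\eps\|h-\tilde h\|_{L^1}.
\]
The maps $G_\Lambda$ and $L_\Lambda$ are integrals, against a finite measure, of products of translates of $h$ and $1-h$ by vectors of length at most $\Lambda$. So they are bounded in $L^\infty$ and Lipschitz in $L^1(\R^6)$, and
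\[
\|\na G_\Lambda(h)\|_{L^1}+\|\na L_\Lambda(h)\|_{L^1}\le C_\eps\|\na h\|_{L^1},\qquad\|(1+|v|)^kG_\Lambda(h)\|_{L^1}\le C_\eps\|(1+|v|)^kh\|_{L^1}
\]
for $0\le k\le3$. Starting from $h^0=f_0^\eps$, solve along characteristics
\[
(\pa_t+v\cdot\na_x+F[h^i]\cdot\na_v)h^{i+1}=(1-h^{i+1})G_\Lambda(h^i)-h^{i+1}L_\Lambda(h^i),\qquad h^{i+1}(0)=f_0^\eps .
\]
The form of the right side keeps $h^{i+1}$ in $[0,1]$. On each interval $[0,T]$, Gr\"onwall's lemma and induction give bounds independent of $i$, first for $\|h^i\|_{L^1}$, and then for $\|(1+|v|)^3h^i\|_{L^1}$ and $\|\na_{x,v}h^i\|_{L^1}$. Subtracting consecutive equations, we get
\[
\|(h^{i+1}-h^i)(t)\|_{L^1}\le C_{\eps,T}\int_0^t\|(h^i-h^{i-1})(s)\|_{L^1}\,ds .
\]
So $h^i$ converges in $C([0,T];L^1)$, for every $T$, to a solution $f^\eps$ of the $\eps$-equation. It has three velocity moments, and it inherits the symmetry of the data. The usual symmetries give $\int Q_\Lambda(f^\eps)(1,v,|v|^2)\,dv=0$. Hence $f^\eps$ satisfies \eqref{mass}, satisfies \eqref{momentum} with the regularized potential and $\mathfrak m=0$, and conserves the mass and $E_\eps$.

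\smallskip
\noindent\underline{Step 2: The limit.} The initial densities converge in $L^1\cap L^{5/3}$, so $E_\eps(f_0^\eps)\to E(f_0)$. As explained after \eqref{basic}, $\int(1+|v|^2)f^\eps(t)$ is then bounded uniformly in $\eps$ and $t$. Proposition \ref{propcomp} gives a weak solution $f$ on $[0,\infty)$ with $f(0)=f_0$ and $E(f(t))\le E(f_0)$. Along a further subsequence, $\int v\otimes v\,f^\eps dv$ converges in the sense of measures. Write its limit as $\int v\otimes v\,f\,dv+\mathfrak m$. Truncation in $v$ shows that $\mathfrak m$ is nonnegative, and its mass is bounded in time by the kinetic energy. Passing to the limit in the momentum equation gives \eqref{momentum}.
\end{proof}

\end{document}
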